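\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Image}{Im}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Razmyslov transforms and the Kaplansky-Lvov conjecture]{Razmyslov transforms and the Kaplansky-Lvov multilinear conjecture in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

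\begin{abstract}
The Kaplansky-Lvov conjecture predicts that a multilinear polynomial with a nonscalar value on $M_d(\C)$ attains every traceless matrix. When $d$ is a power of an odd prime, we prove this up to a Razmyslov transform, with no restriction on the degree or the coefficients. In these sizes the conjecture follows for all traceless polynomials whose trace form has a transitive symmetry group. The proof derives an integer polynomial from a missing value by equivariant intersection theory, and shows that it has too many roots modulo a prime.
\end{abstract}

\maketitle

\section{Introduction and the Statement of the Main Result}

The linear span of the values of a noncommutative polynomial on $M_d(\C)$ is $\{0\}$, the scalars, the space $\sll_d$ of traceless matrices, or $M_d(\C)$ \cite{BK09}. Much less is known about the set of values itself. The central question is the following one \cite[Problem 1.98]{Dn93}.

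\begin{conj}[Kaplansky-Lvov]\label{conj:kap}
For every $d$, the image in $M_d(\C)$ of a complex multilinear polynomial is a vector space.
\end{conj}

Most progress concerns polynomials whose degree is small compared with $d$. In degree three, Mesyan \cite{Mes13} showed that all traceless matrices are attained. Dykema and Klep \cite{DK16} proved the conjecture in that degree for $d$ even or $d<17$, and Vitas \cite{Vit26a} did so for all $d$. Recently Vitas \cite{Vit26b} proved it in each fixed degree for all sufficiently large $d$.

For fixed $d$ and arbitrary degree, Kanel-Belov, Malev and Rowen settled $d=2$ \cite{KMR12} and bounded the dimension of the image from below for larger $d$ \cite{KMR16b}. For $d=3$ their classification \cite{KMR16a} leaves open, among other things, whether a noncentral multilinear polynomial can have central cube.

Our main result also holds in arbitrary degree. Let $f(x_1,\ldots,x_n)$ be multilinear, with $n\ge1$. Its \textbf{trace form} is
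\[
\tau(x_0,x_1,\ldots,x_n)=\Tr\big(x_0f(x_1,\ldots,x_n)\big).
\]
Rotate every monomial of $x_0f$ cyclically until it begins with $x_i$. This gives a multilinear polynomial $f_i$ in the variables $x_j$, $j\ne i$, such that
\begin{equation}\label{eq:raz}
\tau=\Tr(x_if_i),\qquad i=0,\ldots,n.
\end{equation}
The polynomials $f_0=f,f_1,\ldots,f_n$ are the \textbf{Razmyslov transforms} of $f$ \cite{Raz73}. They have the same list of coefficients, and either all or none of them are identities of $M_d(\C)$. We write $\Image f$ for the image of $f$ in $M_d(\C)$.

\begin{thm}\label{thm:main}
Let $d$ be a power of an odd prime, and let $f$ be a complex multilinear polynomial that is not an identity of $M_d(\C)$. Then $\Image f_i\supseteq\sll_d$ for some Razmyslov transform $f_i$ of $f$.

More precisely, this holds for at least $r+1$ indices $i$, where $r$ is the least positive integer such that $f$ is not an identity of $M_r(\C)$.
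\end{thm}

The proof identifies suitable indices explicitly (Proposition \ref{prop:minimal}). In the following two situations we may take $i=0$.

\begin{cor}\label{cor:main}
Let $d$ and $f$ be as in Theorem \ref{thm:main}, and assume one of the following.
\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{it:trans} The permutations of $x_0,\ldots,x_n$ that multiply $\tau$ by a scalar act transitively on these variables.
\item\label{it:comm} For some $L\subseteq\{1,\ldots,n\}$ and polynomials $g_k$ we have $f=\sum_{k\in L}[x_k,g_k]$, and $f$ has a nonzero value at which the $x_k$, $k\in L$, are diagonal.
\end{enumerate}
Then $\Image f\supseteq\sll_d$. In particular, Conjecture \ref{conj:kap} holds for $f$ on $M_d(\C)$ in case \ref{it:comm}, and it holds in case \ref{it:trans} if the values of $f$ are traceless.
\end{cor}

Condition \ref{it:trans} is met in abundance. Splitting $\tau$ into eigenvectors of the cyclic permutation of $x_0,\ldots,x_n$ writes any $f$ as a sum of at most $n+1$ polynomials that satisfy it. If $f$ is an identity of $M_{d-1}(\C)$, then so is each summand. The corollary therefore applies even to polynomials that vanish on all smaller matrices.

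The same method gives values common to all multilinear polynomials with a nonscalar value, without passing to a transform.

\begin{thm}\label{thm:sym}
Let $f$ be a complex multilinear polynomial with a nonscalar value on $M_d(\C)$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{it:cyc} Let $d$ be arbitrary, $\zeta^d=1$ and $\zeta\ne1$. Then $\Image f$ contains every diagonalizable matrix $A$ that is similar to $\zeta A$.
\item\label{it:neg} Let $d$ be twice a power of an odd prime. Then $\Image f$ contains every matrix $A$ that is similar to $-A$.
\end{enumerate}
\end{thm}

These results fall short of Conjecture \ref{conj:kap}. We cannot always take $i=0$ in Theorem \ref{thm:main} (see Remark \ref{rem:limit}), and we do not treat matrices of nonzero trace.

The arguments in \cite{DK16,Vit26b} fix all variables but one and solve a linear problem. Here all variables move at once. A missing value forces a Chern class to vanish, and this yields an integer polynomial with a zero at the weights of every nonvanishing evaluation on matrix units. We reduce that polynomial modulo the prime dividing $d$ and count the zeros supplied by the affine group of $\F_d$.

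Several ingredients come from earlier work. Permuting the indices of a tuple of matrix units cyclically is a basic device of \cite{KMR16a,KMR16b}, and the case $d=3$ of Theorem \ref{thm:sym}\ref{it:cyc} is in \cite{KMR16a}. Traceless matrices are reached through matrices with zero diagonal in \cite{Mes13}, \cite[Appendix A]{DK16} and \cite[Theorem 5.2]{FK22}, where all variables but one are diagonal. The parabola used in Subsection \ref{subsec:hollow} is familiar from the Erd\H os--Tur\'an construction of Sidon sets.

\subsection{Reader's guide}
Section \ref{sec:prelim} contains notation and the facts we quote. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Subsection \ref{subsec:strategy} constructs the polynomial attached to a missing value, Subsection \ref{subsec:hollow} counts its roots, and Subsection \ref{subsec:patterns} selects the transforms. Corollary \ref{cor:main} follows in Subsection \ref{subsec:cor}. Section \ref{sec:sym} proves Theorem \ref{thm:sym}.

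\section{Preliminaries}\label{sec:prelim}

\subsection{Matrix units and weights}\label{subsec:units}
We index rows and columns by a set $\Omega$ with $d$ elements, and write $e_{ab}$ for the matrix units. A \textbf{coordinate subspace} of $M_d(\C)$ is the span of a nonempty set of matrix units. Examples are the space $\cD$ of diagonal matrices and the space $\cH$ of \textbf{hollow} matrices, those with zero diagonal.

\begin{lemma}[{\cite[Section 2.2, Problem 3]{HJ85}}]\label{lem:hollow}
Every traceless complex matrix is similar to a hollow matrix.
\end{lemma}

Images of polynomials are closed under similarity, so an image containing $\cH$ contains $\sll_d$.

Let $T$ be the torus of invertible diagonal matrices, acting on $M_d(\C)$ by conjugation. Let $t=(t_a)_{a\in\Omega}$ be commuting indeterminates. The \textbf{weight} of $e_{ab}$ is the linear form $t_a-t_b$; it records the character by which $T$ acts on $e_{ab}$. For a tuple of matrix units $E=(e_{a_1b_1},\ldots,e_{a_nb_n})$, put
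\[
w_E(t)=(t_{a_1}-t_{b_1},\ldots,t_{a_n}-t_{b_n}).
\]
If $g$ is a multilinear polynomial, then $T$ acts on $g(E)$ by the product of the characters of the entries of $E$. Hence either $g(E)$ is diagonal, or $g(E)=ce_{ab}$ with $c\neq0$ and $a\ne b$. In the second case
\begin{equation}\label{eq:weight}
\sum_{i=1}^n(t_{a_i}-t_{b_i})=t_a-t_b.
\end{equation}

A permutation $\pi$ of $\Omega$ induces the automorphism $e_{ab}\mapsto e_{\pi(a)\pi(b)}$ of $M_d(\C)$. Thus $g(E)\ne0$ implies $g(\pi E)\ne0$.

\subsection{Equivariant Chow rings}\label{subsec:chow}
For a smooth variety $U$ with an action of $T$, let $A^*(U)$ be its Chow ring \cite{Ful98} and $A_T^*(U)$ its equivariant Chow ring \cite{EG98}. Both have integer coefficients, which is essential below. The ring $A_T^*(U)$ is a graded algebra over $A_T^*(\mathrm{pt})=\Z[t]$, where each $t_a$ has degree one. We choose the sign of the $t_a$ so that the dual of the line $\C e_{ab}$ has equivariant first Chern class $t_a-t_b$. We need three facts.

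\begin{enumerate}[label={\rm(\Alph*)}]
\item\label{it:A} Let $V_1,\ldots,V_n$ be nonzero representations of $T$ and $X=\prod_i\PP(V_i)$. Then $A_T^*(X)$ is generated over $\Z[t]$ by the equivariant first Chern classes $h_i$ of the bundles $\cO_{\PP(V_i)}(1)$. For every $T$-stable open $U\subseteq X$, the restriction $A_T^*(X)\to A_T^*(U)$ is onto. These statements are the projective bundle formula and the localization sequence \cite[Section 2]{EG98}.
\item\label{it:B} The kernel of the natural map $A_T^*(U)\to A^*(U)$ is the ideal generated by the $t_a$ \cite[Corollary 2.3]{Bri97}.
\item\label{it:C} A vector bundle of rank $N$ with a nowhere vanishing section has $c_N=0$ in $A^N(U)$. This follows from the Whitney formula \cite[Theorem 3.2]{Ful98}.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Missing values and the general strategy}\label{subsec:strategy}
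For subspaces $V_1,\ldots,V_n$ of $M_d(\C)$, we denote by $g(V_1,\ldots,V_n)$ the set of values of $g$ on $\prod_iV_i$.

\begin{lemma}\label{lem:obstruction}
Let $g$ be a multilinear polynomial, and let $V_1,\ldots,V_n,W$ be coordinate subspaces with $g(V_1,\ldots,V_n)\subsetneq W$ and $\dim W=N+1\ge2$. Then there is a polynomial $R(h;t)\in\Z[h_1,\ldots,h_n,t]$, homogeneous of degree $N$, such that
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{it:lead} $R(h;0)=(h_1+\cdots+h_n)^N$;
\item\label{it:vanish} $R(w_E(t);t)=0$ in $\Z[t]$ for every tuple of matrix units $E\in\prod_iV_i$ with $g(E)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\subseteq X=\prod_i\PP(V_i)$ be the open set on which $g\ne0$. It is $T$-stable. If it is empty, take $R=(h_1+\cdots+h_n)^N$.

Otherwise pick $A\in W\setminus g(V_1,\ldots,V_n)$. Then $A\ne0$, and by multilinearity no nonzero multiple of $A$ lies in $g(V_1,\ldots,V_n)$. Choose linear forms $\ell_1,\ldots,\ell_N$ on $W$ with common kernel $\C A$. The $\ell_j\circ g$ are sections of $\cO(1,\ldots,1)$ without a common zero on $U$. By \ref{it:C}, applied to $\cO(1,\ldots,1)^{\oplus N}$, the class $(h_1+\cdots+h_n)^N$ maps to zero in $A^N(U)$.

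By \ref{it:B} and \ref{it:A} there are polynomials $\eta_a\in\Z[h,t]$, homogeneous of degree $N-1$, such that
\[
R=(h_1+\cdots+h_n)^N-\sum_{a\in\Omega}t_a\eta_a
\]
represents zero in $A_T^*(U)$. This polynomial satisfies \ref{it:lead}.

A tuple $E$ as in \ref{it:vanish} defines a $T$-fixed point of $U$. Restriction to that point is a $\Z[t]$-algebra homomorphism $A_T^*(U)\to\Z[t]$ sending $(h_1,\ldots,h_n)$ to $w_E(t)$. This gives \ref{it:vanish}.
\end{proof}

Since $R$ has integer coefficients, we may specialize $t$ in any commutative ring. Let $k$ be a field, let $t^0\in k^\Omega$, and let $v\in k^n$ satisfy $\sum_iv_i\ne0$. By \ref{it:lead} and homogeneity, the coefficient of $Z^N$ in
\begin{equation}\label{eq:P}
P(Z)=R(Zv;t^0)\in k[Z]
\end{equation}
is $(\sum_iv_i)^N$, so $P$ has degree exactly $N$. To prove that $g(V_1,\ldots,V_n)=W$, we shall use \ref{it:vanish} to find $N+1$ roots of $P$, counted with multiplicity. The multiplicities come from the next observation.

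\begin{lemma}\label{lem:collide}
Let $Q\in k[\eps][Z]$ vanish at distinct elements $z_1,\ldots,z_s\in k[\eps]$, all with constant term $z$. Then $(Z-z)^s$ divides $Q|_{\eps=0}$.
\end{lemma}

\begin{proof}
As $k[\eps]$ is a domain, $\prod_j(Z-z_j)$ divides $Q$ in $k[\eps][Z]$. Now set $\eps=0$.
\end{proof}

\subsection{Hollow values}\label{subsec:hollow}

\begin{prop}\label{prop:hollow}
Let $d$ be a power of an odd prime, let $g$ be a multilinear polynomial, and let each of $V_1,\ldots,V_n$ be $\cD$, $\cH$ or $M_d(\C)$. If $\{0\}\ne g(V_1,\ldots,V_n)\subseteq\cH$, then $g(V_1,\ldots,V_n)=\cH$.
\end{prop}

\begin{proof}
Suppose not. Lemma \ref{lem:obstruction} with $W=\cH$ gives a polynomial $R$ of degree $N=d(d-1)-1$. Identify $\Omega$ with the finite field $k=\F_d$.

By multilinearity there is a tuple $E=(e_{a_ib_i})_i\in\prod_iV_i$ with $g(E)\ne0$. Being hollow, $g(E)$ is a multiple of some $e_{ab}$ with $a\ne b$. Define $v,c\in k^n$ and $t^0\in k^\Omega$ by
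\[
v_i=a_i-b_i,\qquad c_i=a_i^2-b_i^2,\qquad t^0_j=j.
\]
Specializing \eqref{eq:weight} at $t^0$ gives $\sum_iv_i=a-b\ne0$. So the polynomial $P$ in \eqref{eq:P} has degree $N$.

For $\alpha\in k^\times$ and $\beta\in k$, let $\pi_{\alpha,\beta}$ be the permutation $j\mapsto\alpha j+\beta$ of $\Omega$. Each $V_i$ is stable under permutations of $\Omega$, so Lemma \ref{lem:obstruction}\ref{it:vanish} applies to all the tuples $\pi_{\alpha,\beta}E$. We specialize $t$ to
\[
t^\eps_j=j+\eps j^2\in k[\eps].
\]
For each $i$,
\begin{align*}
t^\eps_{\alpha a_i+\beta}-t^\eps_{\alpha b_i+\beta}
&=\alpha(a_i-b_i)+\eps\big(\alpha^2(a_i^2-b_i^2)+2\alpha\beta(a_i-b_i)\big)\\
&=\alpha(1+2\beta\eps)\,v_i+\eps\alpha^2c_i.
\end{align*}
Fix $\alpha$. The last formula shows that
\[
Q_\alpha(Z)=R(Zv+\eps\alpha^2c;\,t^\eps)\in k[\eps][Z]
\]
vanishes at $Z=\alpha(1+2\beta\eps)$ for every $\beta\in k$. These $d$ elements are distinct because $2\alpha\neq0$, and all have constant term $\alpha$. Moreover $Q_\alpha|_{\eps=0}=P$. By Lemma \ref{lem:collide}, $(Z-\alpha)^d$ divides $P$.

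This holds for each of the $d-1$ elements $\alpha\in k^\times$. Hence $N=\deg P\ge d(d-1)$, a contradiction.
\end{proof}

\subsection{Minimal patterns}\label{subsec:patterns}
Let $d$ and $f$ be as in Theorem \ref{thm:main}. If the sum of the coefficients of $f$ is nonzero, the same is true of every $f_i$. Setting all variables but one equal to the identity matrix then gives $\Image f_i=M_d(\C)$ for all $i$. In this case $r=1$, and the conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:main} hold. For the rest of the section we assume that the coefficients sum to zero.

Call $S\subseteq\{0,\ldots,n\}$ a \textbf{pattern} if $\tau$ is nonzero at some tuple with $x_j\in\cH$ for $j\in S$ and $x_j\in\cD$ for $j\notin S$. Patterns exist, because $\tau$ is a nonzero multilinear form on $M_d(\C)=\cD\oplus\cH$. The empty set is not a pattern, because $f$ vanishes on commuting matrices. A pattern is \textbf{minimal} if no proper subset of it is a pattern.

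\begin{prop}\label{prop:minimal}
If $i$ belongs to a minimal pattern, then $\Image f_i\supseteq\sll_d$.
\end{prop}

\begin{proof}
Let $S$ be a minimal pattern containing $i$. For $j\ne i$, put $V_j=\cH$ if $j\in S$ and $V_j=\cD$ otherwise. By \eqref{eq:raz}, $f_i$ does not vanish on $\prod_{j\ne i}V_j$.

Since $S\setminus\{i\}$ is not a pattern, $\Tr(Df_i)=0$ on this product for every $D\in\cD$. So all values of $f_i$ on it are hollow. Proposition \ref{prop:hollow} gives $\Image f_i\supseteq\cH$, and Lemma \ref{lem:hollow} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:count}
At least $r+1$ indices belong to minimal patterns.
\end{lemma}

\begin{proof}
Let $S$ be a pattern of least cardinality. By multilinearity there are matrix units $E_0,\ldots,E_n$ with $\tau(E_0,\ldots,E_n)\ne0$ such that $E_j$ is hollow exactly when $j\in S$.

In some order, the product of the $E_j$ has nonzero trace. Viewing $e_{ab}$ as an edge from $a$ to $b$, these units therefore form a closed walk in which exactly $|S|\ge1$ edges are not loops. Such a walk visits at most $|S|$ vertices. Hence $f$ is not an identity of $M_{|S|}(\C)$, and $|S|\ge r$.

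It remains to find one more index. Take $i\in S$ and write $E_i=e_{ab}$. Put $E'_i=e_{bb}$ and $E_j'=E_j$ for $j\ne i$. Invariance of $\tau$ under conjugation gives
\[
\sum_{j=0}^n\tau\big(E'_0,\ldots,[e_{ab},E'_j],\ldots,E'_n\big)=0.
\]
The term $j=i$ equals $\tau(E_0,\ldots,E_n)\ne0$. In a term with $j\in S\setminus\{i\}$, all arguments outside $S\setminus\{i\}$ are diagonal, so the term vanishes by the minimality of $S$. Thus the term of some $j\notin S$ is nonzero.

For this $j$ the matrix $[e_{ab},E_j]$ is a multiple of $e_{ab}$, so $(S\setminus\{i\})\cup\{j\}$ is a pattern. It has least cardinality and is therefore minimal. Every element of $S\cup\{j\}$ now belongs to a minimal pattern.
\end{proof}

Proposition \ref{prop:minimal} and Lemma \ref{lem:count} together prove Theorem \ref{thm:main}.

\subsection{The polynomial itself}\label{subsec:cor}

\begin{proof}[Proof of Corollary \ref{cor:main}]
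A permutation of the variables that multiplies $\tau$ by a scalar permutes the minimal patterns, since the scalar is necessarily nonzero. In case \ref{it:trans}, the union of the minimal patterns is thus a nonempty set stable under a transitive group. It contains $0$, and Proposition \ref{prop:minimal} applies to $f_0=f$.

In case \ref{it:comm}, put $V_k=\cD$ for $k\in L$ and $V_k=M_d(\C)$ otherwise. A commutator with a diagonal matrix is hollow, so $\{0\}\ne f(V_1,\ldots,V_n)\subseteq\cH$. Proposition \ref{prop:hollow} and Lemma \ref{lem:hollow} give $\Image f\supseteq\sll_d$. Equality holds because $f$ is a sum of commutators.
\end{proof}

\begin{remark}\label{rem:limit}
The index $0$ need not belong to a minimal pattern. For $f=[x_1,x_2][x_3,x_4]$, the minimal patterns are the four sets $\{i,j\}$ with $i\in\{1,2\}$ and $j\in\{3,4\}$, so Proposition \ref{prop:minimal} covers $f_1,\ldots,f_4$ but not $f$. Any multilinear polynomial that is not an identity of $M_d(\C)$ and misses a traceless matrix must have $0$ outside all its minimal patterns. This applies in particular to a noncentral multilinear polynomial with central cube on $M_3(\C)$, should one exist.
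\end{remark}

\section{Proof of Theorem \ref{thm:sym}}\label{sec:sym}

If all values of $f$ on matrix units were diagonal, then all values of $f$ would be diagonal. They would then be scalar, because $\Image f$ is closed under similarity. So there is a tuple $E=(e_{a_ib_i})_i$ for which $f(E)$ is a nonzero multiple of $e_{ab}$ with $a\ne b$. By permuting $\Omega$ we can prescribe the pair of distinct indices $(a,b)$.

In each part we grade $M_d(\C)$, let $V_i$ be the homogeneous component containing $e_{a_ib_i}$, and let $W$ be the component containing $e_{ab}$. The grading groups are abelian, so $f(V_1,\ldots,V_n)\subseteq W$. We show that equality holds.

\subsection{Arbitrary $d$}
Let $\zeta$ have order $m>1$. Take $\Omega=\Z/d\Z$, give $e_{jl}$ the degree $l-j$, and arrange that $b-a=d/m$. Then $\dim W=d$. Suppose that $f(V_1,\ldots,V_n)\ne W$, and let $R$ be the polynomial of degree $d-1$ from Lemma \ref{lem:obstruction}.

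Let $\omega\in\C$ be a primitive $d$th root of unity. Put $t_j^0=\omega^j$ and $v=w_E(t^0)$. By \eqref{eq:weight}, $\sum_iv_i=\omega^a-\omega^b\ne0$, so the polynomial $P\in\C[Z]$ in \eqref{eq:P} has degree $d-1$. The translation $j\mapsto j+l$ preserves every $V_i$ and multiplies $w_E(t^0)$ by $\omega^l$. Hence $P$ vanishes at all $d$ powers of $\omega$, which is impossible. Therefore $W\subseteq\Image f$.

Let $A$ be diagonalizable and similar to $\zeta A$. Its nonzero eigenvalues, with multiplicity, split into lists $\lambda,\zeta\lambda,\ldots,\zeta^{m-1}\lambda$. Since $m\mid d$, the multiplicity of $0$ is divisible by $m$. So $A$ is similar to a direct sum of $d/m$ scalar multiples of the $m\times m$ cyclic permutation matrix. After reordering the basis, such a sum lies in $W$. This proves part \ref{it:cyc}.

\subsection{$d$ twice an odd prime power}
Write $d=2q$ and take $\Omega=\F_q\times\{0,1\}$. Let $s\colon\Omega\to\{0,1\}$ be the second coordinate. Give $e_{jl}$ the degree $s(j)-s(l)$ modulo $2$, and arrange that $s(a)=1$ and $s(b)=0$. Then $W$ consists of the matrices whose two diagonal $q\times q$ blocks vanish, and $\dim W=2q^2$. Suppose that $f(V_1,\ldots,V_n)\ne W$, and let $R$ be the polynomial of degree $2q^2-1$ from Lemma \ref{lem:obstruction}.

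Take $k=\F_{q^2}$ and $\gamma\in k\setminus\F_q$. Specialize $t$ to
\[
t^\eps_{(j,1)}=1+\eps j,\qquad t^\eps_{(j,0)}=\eps\gamma j,
\]
and let $t^0$ be the value of $t^\eps$ at $\eps=0$. Then $w_E(t^\eps)=v+\eps c$, where $v_i=s(a_i)-s(b_i)$ and $c\in k^n$. By \eqref{eq:weight}, $\sum_iv_i=1$. So the polynomial $P$ in \eqref{eq:P} has degree $2q^2-1$.

For $\alpha,\beta\in\F_q$, consider the permutation $\pi$ of $\Omega$ given by
\[
\pi(j,1)=(j+\alpha,1),\qquad \pi(j,0)=(j+\beta,0).
\]
It preserves every $V_i$, and
\[
w_{\pi E}(t^\eps)=\big(1+\eps(\alpha-\gamma\beta)\big)v+\eps c.
\]
The $q^2$ elements $\alpha-\gamma\beta$ are distinct. Lemma \ref{lem:collide}, applied to $R(Zv+\eps c;t^\eps)$, shows that $(Z-1)^{q^2}$ divides $P(Z)$.

The permutation exchanging $(j,0)$ with $(j,1)$ for all $j$ also preserves every $V_i$, and it replaces $v$ by $-v$. Repeating the last paragraph for the exchanged tuple shows that $(Z-1)^{q^2}$ divides $P(-Z)$. As $q$ is odd, $(Z^2-1)^{q^2}$ divides $P$. This contradicts the degree of $P$, so $W\subseteq\Image f$.

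Finally, let $A$ be similar to $-A$. We need a decomposition of $\C^{d}$ into two subspaces of dimension $q$, each mapped by $A$ into the other. The invertible Jordan blocks of $A$ come in pairs, each pair being similar to a matrix
\[
\begin{pmatrix}J&0\\0&-J\end{pmatrix}\sim\begin{pmatrix}0&J\\J&0\end{pmatrix}.
\]
Such a pair contributes equally to the two subspaces. In a nilpotent Jordan block we assign the vectors of the Jordan chain to the two subspaces alternately. A block of even size contributes equally to both, while a block of odd size contributes one extra vector to whichever subspace we choose. The number of nilpotent blocks of odd size is even, so the dimensions can be balanced. Thus $A$ is similar to an element of $W$, which proves part \ref{it:neg}. \qed

\end{document}
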